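\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\RFib}{\mathsf{RFib}}
\newcommand{\Culf}{\mathsf{Culf}}
\newcommand{\Decomp}{\mathsf{Decomp}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Dr}{\Delta^{\mathrm r}}
\newcommand{\act}{\twoheadrightarrow}
\newcommand{\ine}{\rightarrowtail}
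\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ctx}{Ctx}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Decomposition-space slices are toposes in every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a presheaf $X$ on any small $\infty$-category with an active-inert factorization system, we identify the CULF maps over $X$ with the right fibrations over an explicit simplicial space. For dendroidal and $n$-dimensional decomposition spaces, which include $\infty$-operads and $(\infty,n)$-categories, this gives $\Decomp_{/D}\simeq\Psh(\tw D)$, and we compute the mapping spaces of $\tw D$. The theorems of Kock--Spivak and Hackney--Kock are the case of the simplex category.
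\end{abstract}

\section{Introduction}

Decomposition spaces \cite{GKT}, also known as $2$-Segal spaces \cite{DyK}, are simplicial spaces whose arrows can be taken apart coherently, even when they cannot be composed. The maps respecting this structure are the CULF maps. Kock and Spivak \cite{KS} proved that the discrete decomposition spaces CULF over a fixed one form the topos of presheaves on its twisted arrow category. Hackney and Kock \cite[Theorems C and D]{HK} passed from sets to spaces and removed the hypothesis on the base: CULF maps over any simplicial space are equivalent to right fibrations over its edgewise subdivision.

Both theorems are about one-dimensional composition, and both rest on the endofunctor $[k]\mapsto[2k+1]$ of $\Delta$. The definition of a CULF map, however, needs only a small $\infty$-category with a factorization system into active and inert maps. We call this a \emph{shape}. Examples are the tree category $\Omega$, which governs operads, and Joyal's category $\Theta_n$, which governs $n$-categories.

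This paper proves the theorem for all shapes. To a presheaf $X$ we attach a simplicial space $\sd X$, whose simplices are chains of inert maps over $X$, taken up to active maps. We write $\tw X$ for the $\infty$-category it generates. Decomposition spaces make sense as soon as the shape has a \emph{system of contexts}. This is a second factorization system $(\LL,\RR)$, whose right class consists of inert maps along which one can substitute; see Section~\ref{sec.prelim}.

\medskip
\noindent\textbf{Main Theorem} (Theorem~\ref{thm.main}). {\em Let $\A$ be a shape.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every presheaf $X$ on $\A$ there are natural equivalences
\[\Culf(X)\simeq\RFib(\sd X)\simeq\Psh(\tw X).\]
\item If $D$ is a decomposition space for a system of contexts $(\LL,\RR)$, then
\[\Decomp_{/D}\simeq\Psh(\tw D),\qquad
\Map_{\tw D}(x,y)\simeq\colim_{z\in\Ctx(x)\op}\Map_{\tw(D|\LL)}(z,y).\]
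If every inert map is a context, then $\sd D$ is a Segal space.
\item A presheaf $X$ on $\Omega$ is a decomposition space if and only if $\sd X$ is a Segal space.
\item For $\A=\Theta_n$, one may replace $\sd$ in \textup{(a)} by restriction along the functor $Q_n\colon\Delta\to\Theta_n$,
\[Q_n[k]=[2k+1]\big(Q_{n-1}[k],\dots,Q_{n-1}[k]\big).\]
For $n$-dimensional decomposition spaces, \textup{(b)} computes the mapping spaces of $\tw D$ by recursion on $n$.
\end{enumerate}}
\medskip

For an $(\infty,n)$-category $\CC$, the objects of $\tw\CC$ are the $n$-cells. For $\alpha$ in $\CC(u,v)$ and $\beta$ in $\CC(u',v')$ the recursion reads (Corollary~\ref{cor.ncat})
\begin{equation}\label{eqn.ncat}
\Map_{\tw\CC}(\alpha,\beta)\simeq
\colim_{(f,g)\in(\tw\CC(u',u)\times\tw\CC(v,v'))\op}
\Map_{\tw\CC(u',v')}(g\alpha f,\beta).
\end{equation}

It is formal that $\Culf(X)$ is \emph{some} presheaf topos, since CULF maps are presheaves on the category of elements $\el X$ that invert the active maps. The work lies in identifying the site. Following \cite{KS}, we obtain the equivalence by pulling back along a functor $\lambda\colon\el X\to\tw X$. We show that $\lambda$ is a localization by reducing to representable $X$, where it is given by the factorization system. This makes the proof of (a) short, even for $\Delta$. In dimension $n\geq2$ there is a new difficulty: $\sd D$ can fail to be Segal even when $D$ is a strict $2$-category (Remark~\ref{rem.notSegal}). Parts (b) and (d) overcome it by treating one dimension at a time.

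Several special cases and ingredients have appeared before. For the twisted arrow category of an $\infty$-category as a localization, see \cite{Tw}. Walde \cite{Walde} localized categories of trees at the active maps, and Burkin \cite{Burkin} proved that $\lambda$ is a localization for operads in sets. Twisted arrow objects were defined for simplicial operads by Hoang \cite{Hoang}, and for dendroidal sets in \cite[Appendix C]{Burkin}. Part (c) is the dendroidal form of the criterion of Bergner, Osorno, Ozornova, Rovelli and Scheimbauer \cite{BOORS}. For the purposes of Quillen cohomology, twisted arrow categories of higher categories were constructed by Harpaz, Nuiten and Prasma \cite{HNP} for $n=2$, and by Kositsyn \cite{Kos} for all $n$. Formula \eqref{eqn.ncat} follows the pattern of the construction in \cite{HNP}. Our definition of $\sd$ realizes a simplicial category made of inert and active maps, a device that occurs in \cite[Construction 6.1]{Kos}. We neither use nor prove a comparison with those models.

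The theorem of \cite{KS} repaired Lamarche's conjecture that the categories CULF over a given category form a topos, which is false as stated \cite{Johnstone}. Between higher categories, the CULF maps are the discrete Conduch\'e functors studied by Guetta \cite{Guetta} and Loubaton \cite[Proposition 2.2.2.4]{Loubaton}. The Main Theorem shows that the same repair, admitting decomposition spaces as domains, works in every dimension and for operads.

\section{Preliminaries}\label{sec.prelim}

\paragraph{Conventions.}
From now on ``category'' means $\infty$-category \cite{HTT}, and presheaves take values in spaces. We identify an object with the presheaf it represents, and write $|\CC|$ for the classifying space of $\CC$. The nerve $N\colon\Cat\to\Psh(\Delta)$, with $N_k\CC=\Map([k],\CC)$, is fully faithful and has a left adjoint $\tau$. The functor $\tau$ preserves finite products, since it does so on representables and both categories are cartesian closed. For a Segal space $K$, the mapping spaces of $\tau K$ are the fibers of $K_1\to K_0\times K_0$ \cite{Rezk1}.

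\paragraph{Localizations.}
A functor $f\colon\CC\to\CC'$ is a \emph{localization} at a class of maps $W$ if, for every $\mathcal V$, the functor $f^*\colon\Fun(\CC',\mathcal V)\to\Fun(\CC,\mathcal V)$ is fully faithful with image the functors inverting $W$. We use four standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item Colimits and finite products of localizations are localizations, at the maps coming from the given classes. Restricting a diagram along a localization does not change its colimit.
\item A reflection onto a full subcategory is a localization at any class of maps which it inverts and which contains the units.
\item The functor $\el\colon\Psh(\B)\to\Cat$ preserves colimits. If the components of a natural transformation between functors $\B\op\to\Cat$ are localizations, at classes $W_b$, then the induced functor between the total categories of the cartesian fibrations is a localization at $\bigcup_bW_b$.
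\item For functors $\CC\to S\leftarrow\CC'$ to a space $S$, we have $|\CC\times_S\CC'|\simeq|\CC|\times_S|\CC'|$.
\end{enumerate}
The first two follow from the definition. The third follows from (L1) and the theorem \cite[\S7]{GHN} that the total category of $F\colon\B\op\to\Cat$ is the coend $\int^b\B_{/b}\times F(b)$, naturally in $F$. The fourth holds because categories over $S$ are $S$-indexed families of categories, and $|{-}|$ preserves colimits and finite products.

\paragraph{Shapes and CULF maps.}
A \emph{shape} is a small category $\A$ with an orthogonal factorization system. Maps in the left class are called \emph{active} ($\act$), and maps in the right class \emph{inert} ($\ine$). We often use cancellation: if $f$ and $gf$ lie in a left class then so does $g$, and dually for right classes. Let $\In(a)\subseteq\A_{/a}$ be the full subcategory of inert maps to $a$; all its arrows are inert. Factorization provides a reflection
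\[r\colon\A_{/a}\to\In(a),\]
which by (L2) is a localization at the active maps.

For $X\in\Psh(\A)$, an arrow of $\el X$ is called active or inert if its image in $\A$ is. A map $Y\to X$ is \emph{CULF} if its naturality squares at active maps are pullbacks. Such maps form a full subcategory $\Culf(X)$ of $\Psh(\A)_{/X}\simeq\Psh(\el X)$, which corresponds to the presheaves inverting the active maps. Every arrow of $\Culf(X)$ is itself CULF.

The simplex category gives two shapes. In $\Delta$, the active maps preserve both endpoints and the inert maps are inclusions of intervals. In $\Dr$, the active maps preserve the top element and the inert maps are inclusions of initial segments. The CULF maps for $\Dr$ are the \emph{right fibrations} of simplicial spaces, and for this shape we write $\RFib(K)$ instead of $\Culf(K)$.

\paragraph{Contexts and decomposition spaces.}
Let $(\LL,\RR)$ be a second factorization system on a shape $\A$, such that $\LL$ contains the active maps. We regard $\LL$ as a wide subcategory. By cancellation it is a shape, with the same active maps as $\A$. Borrowing a term from rewriting theory \cite{GM}, we call the maps in $\RR$ \emph{contexts}. Let $\Ctx(b)$ be the category whose objects are the contexts $b\to c$, and whose arrows are the $\LL$-maps under $b$. We say that $(\LL,\RR)$ is a \emph{system of contexts} if the following holds.
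\begin{enumerate}
\item[(C)] For each $b\to b'$ in $\LL$, the pushout $b'\to c'$ of any context $b\to c$ exists and is a context, and the resulting functor $\Ctx(b)\to\Ctx(b')$ is an equivalence.
\end{enumerate}
If $b\to b'$ is active, then so is $c\to c'$, and we call the pushout
\begin{equation}\label{eqn.subst}
\begin{tikzcd}
b\ar[r,tail]\ar[d,two heads]&c\ar[d,two heads]\\
b'\ar[r,tail]&c'
\end{tikzcd}
\end{equation}
a \emph{substitution square}. A \emph{decomposition space} is a presheaf taking all substitution squares to pullbacks. Together with the CULF maps these form a category $\Decomp$. For $\Delta$, with the inert maps as contexts, this is the definition of \cite{GKT}.

If $D$ is a decomposition space and $E\to D$ is CULF, then
\[E(c')\simeq E(c)\times_{D(c)}D(c')\simeq E(c)\times_{D(b)}D(b')\simeq E(c)\times_{E(b)}E(b').\]
Thus $E$ is a decomposition space, and
\begin{equation}\label{eqn.slice}
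\Decomp_{/D}=\Culf(D).
\end{equation}

\paragraph{Trees.}
Let $\Omega$ be the category of rooted trees, with maps those of the free colored operads on them \cite{MW}. The tree without vertices is denoted $\eta$, and trees with one vertex are \emph{corollas}. A map is active if it preserves the root and takes the leaves bijectively to the leaves. It is inert if it is an isomorphism onto a subtree. This makes $\Omega$ a shape \cite{Kock}.

An inert map $S\ine T$ is specified by its \emph{pieces}: a tree grafted onto each leaf of $S$, and a tree with a marked leaf onto which the root of $S$ is grafted. Any piece may be $\eta$. An active map under $S$ is a family of active maps between the pieces, preserving the marked leaf. As an operad, $T$ is obtained by gluing the pieces to $S$ along edges. Hence its pushout along $S\act S'$ is obtained by grafting the same pieces to $S'$. So the inert maps form a system of contexts. By the same description, Segal presheaves on $\Omega$, and in particular $\infty$-operads, are decomposition spaces.

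\paragraph{Cells.}
We use Berger's description of $\Theta_n$ \cite{Berger}. The category $\Theta_0$ is terminal. For $n\geq1$, an object of $\Theta_n$ is a symbol $[m](T_1,\dots,T_m)$ with $m\geq0$ and $T_p\in\Theta_{n-1}$. A map $[k](S_1,\dots,S_k)\to[m](T_1,\dots,T_m)$ consists of $\varphi\colon[k]\to[m]$ and of components $S_i\to T_p$ for $\varphi(i-1)<p\leq\varphi(i)$. It is active, or inert, when $\varphi$ and all components are. Factoring $\varphi$ and the components shows inductively that these classes give unique factorizations. So $\Theta_n$ is a shape, with $\Theta_1=\Delta$, and each $\In(T)$ is a poset.

The suspension $\Sigma\colon\Theta_{n-1}\to\Theta_n$, $S\mapsto[1](S)$, preserves active maps. Every object of $\Theta_n$ receives a unique active map from the globe $G_n=\Sigma^n(*)$. The points of $X(G_n)$ are the \emph{$n$-cells} of $X$.

Write $S\vee T$ for the concatenation of two objects. Let $\LL$ consist of the maps with $\varphi$ active, and $\RR$ of the inclusions $S\to T\vee S\vee U$. A map factors uniquely through the part of its target lying between $\varphi(0)$ and $\varphi(k)$, so $(\LL,\RR)$ is a factorization system. A map out of $T\vee S\vee U$ is a triple of maps with matching endpoints. Hence $\Ctx(S)\cong\LL\times\LL$, and the pushout along an $\LL$-map $S\to S'$ is $T\vee S'\vee U$. This proves (C). Note that for $n\geq 2$ not every inert map is a context.

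An \emph{$n$-dimensional decomposition space} is a decomposition space $D$ on $\Theta_n$ such that $\Sigma^*D$ is an $(n-1)$-dimensional decomposition space; for $n=0$ there is no condition. Since $\Sigma^*$ preserves CULF maps, \eqref{eqn.slice} also holds for this class. Recall that $\CC\in\Psh(\Theta_n)$ is \emph{Segal} if $\CC(S\vee T)\simeq\CC(S)\times_{\CC([0])}\CC(T)$ for all $S,T$ and $\Sigma^*\CC$ is again Segal. Such a presheaf is evidently an $n$-dimensional decomposition space. This applies to $(\infty,n)$-categories, which are the complete Segal presheaves \cite{Rezk2}.

\section{From inert chains to the twisted arrow category}

In this section $\A$ is any shape and $X$ is any presheaf on it. Let $\Ch_k(X)\subseteq\Fun([k],\el X)$ be the subcategory whose objects are the chains of inert maps $x_0\ine\cdots\ine x_k$, and whose arrows are the natural transformations with active components. These categories form a simplicial object. We define
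\[(\sd X)_k=|\Ch_k(X)|,\qquad\tw X=\tau(\sd X).\]

\begin{lemma}\label{lem.sd}
The functor $\sd\colon\Psh(\A)\to\Psh(\Delta)$ preserves colimits. For $a\in\A$, the inclusions $N_k\In(a)\subseteq\Ch_k(a)$ induce an equivalence $N\In(a)\simeq\sd(a)$.
\end{lemma}

\begin{proof}
A lift to $\el X$ of a chain $b_0\ine\cdots\ine b_k$ in $\A$ amounts to a point of $X(b_k)$. So $\Ch_k(X)\to\Ch_k(1)$ is the right fibration with these fibers, and
\begin{equation}\label{eqn.sd}
(\sd X)_k\simeq\colim_{b_\bullet\in\Ch_k(1)\op}X(b_k).
\end{equation}
This gives the first claim. The reflection $r$ induces a reflection of $\Fun([k],\A_{/a})$ onto $\Fun([k],\In(a))$, with levelwise active units. A map from $b_\bullet$ to a chain $c_\bullet$ in $\In(a)$ is levelwise active exactly when $rb_\bullet\to c_\bullet$ is invertible. Hence the reflection restricts to a left adjoint of $N_k\In(a)\subseteq\Ch_k(a)$. Adjoint functors induce equivalences of classifying spaces.
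\end{proof}

\begin{proposition}\label{prop.lambda}
There is a functor $\lambda_X\colon\el X\to\tw X$, natural in $X$, which is a localization at the active maps. Applied to inert chains, it induces the unit $\sd X\to N\tw X$. For $X=a$ it is the reflection $r\colon\A_{/a}\to\In(a)$.
\end{proposition}

\begin{proof}
Let $\ell X$ be the localization of $\el X$ at the active maps. Every active arrow of $\el(\colim X_i)$ comes from some $\el X_i$, because its target does. So $\ell$ preserves colimits, by (L3) and (L1).

The functor $\Ch_k(X)\to\Fun([k],\ell X)$ inverts all arrows. It therefore gives a map $(\sd X)_k\to N_k\ell X$, natural in $[k]$ and $X$. Let $\mu_X\colon\tw X\to\ell X$ be the adjoint functor. By Lemma~\ref{lem.sd}, $\mu_a$ is the composite $\In(a)\subseteq\A_{/a}\to\ell a$, which is an equivalence with inverse induced by $r$. Both $\tw$ and $\ell$ preserve colimits, so $\mu_X$ is an equivalence for all $X$. Define $\lambda_X$ as the composite of $\el X\to\ell X$ with $\mu_X^{-1}$.
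\end{proof}

We use the same name for an object of $\el X$ and for its image in $\tw X$.

\begin{remark}\label{rem.simplicial}
For the shape $\Delta$, the poset $\In([m])$ consists of the intervals in $[m]$. The functor $r$ sends $\theta\colon[k]\to[m]$ to $[\theta(0),\theta(k)]$, naturally in $[m]$. A chain of intervals $I_0\subseteq\cdots\subseteq I_k$ is the same as a map to $[m]$ from
\[Q[k]=[k]\op\star[k]=[2k+1].\]
So $\sd\simeq Q^*$ on representables, and hence everywhere: $\sd$ is the classical edgewise subdivision.

For $\Dr$ we have $\In([m])=[m]$ and $r(\theta)=\theta(k)$. In the same way $\sd$ is the identity functor, and $\tw=\tau$. Thus $\lambda_K\colon\el K\to\tau K$ is a localization at the top-preserving maps, for every simplicial space $K$. By naturality it is the last-vertex functor when $K$ is the nerve of a poset.
\end{remark}

\begin{lemma}\label{lem.cart}
Let $P\to\tw X$ be a right fibration of categories, and let $Y\to X$ be the CULF map with $\el Y=\el X\times_{\tw X}P$. Then $\sd Y\simeq\sd X\times_{N\tw X}NP$ over $\sd X$, naturally in $P$.
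\end{lemma}

\begin{proof}
An arrow of $\el Y$ is active or inert exactly when its image in $\el X$ is. Hence
\[\Ch_k(Y)\simeq\Ch_k(X)\times_{\Fun([k],\tw X)}\Fun([k],P)\simeq\Ch_k(X)\times_{N_k\tw X}N_kP,\]
naturally in $[k]$ and $P$. The second step uses that $\lambda_X$ inverts active maps and that right fibrations are conservative. Now apply (L4).
\end{proof}

\begin{proposition}\label{prop.general}
Both functors in
\[\Psh(\tw X)\xrightarrow{\ \lambda_X^*\ }\Culf(X)\xrightarrow{\ \sd\ }\RFib(\sd X)\]
are well defined and are equivalences.
\end{proposition}

\begin{proof}
For $\lambda_X^*$ this is Proposition~\ref{prop.lambda}. Apply this statement and Lemma~\ref{lem.cart} to the shape $\Dr$. By Remark~\ref{rem.simplicial}, we find that $P\mapsto K\times_{N\tau K}NP$ is an equivalence $\Psh(\tau K)\to\RFib(K)$ for every simplicial space $K$. Now Lemma~\ref{lem.cart} for the shape $\A$ says that $\sd\circ\lambda_X^*$ is this equivalence, with $K=\sd X$.
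\end{proof}

\section{Edgewise subdivision in dimension $n$}

Formula \eqref{eqn.sd} involves a colimit. We now show that for $\Theta_n$ one can use restriction along a functor instead, just as for $\Delta$.

Let $u\colon\B\to\A$ be a functor between shapes which preserves active maps. For $X\in\Psh(\A)$, the projection $\el(u^*X)\to\el X$ induces $\tw(u^*X)\to\tw X$, by Proposition~\ref{prop.lambda}. We call $u$ \emph{aspherical} if this is an equivalence for all $X$; when all maps are active, this is Grothendieck's notion \cite{Mal}. In that case $u^*\colon\Culf(X)\to\Culf(u^*X)$ is an equivalence. Aspherical functors are closed under composition.

\begin{lemma}\label{lem.asph}
The functor $u$ is aspherical if, for each $a\in\A$, the composite $u{\downarrow}a\to\A_{/a}\to\In(a)$ is a localization at the active maps of $\B$. In particular $\Dr\to\Theta_0$ and the diagonal $\Dr\to\Dr\times\Dr$ are aspherical.
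\end{lemma}

\begin{proof}
Since $u^*$ and $\tw$ preserve colimits, it suffices to test on $X=a$, where $\el(u^*a)=u{\downarrow}a$. In the two examples, the composites are the last-vertex functors of the posets $[0]$ and $[p]\times[q]$. These are localizations by Remark~\ref{rem.simplicial}.
\end{proof}

Let $Q_0\colon\Delta\to\Theta_0$ be the unique functor. For $n\geq1$, define $R_n\colon\Delta\times\Delta\to\Theta_n$ and $Q_n\colon\Delta\to\Theta_n$ by
\[R_n([k],[l])=[2k+1]\big(Q_{n-1}[l],\dots,Q_{n-1}[l]\big),\qquad Q_n[k]=R_n([k],[k]).\]
The map $R_n(\theta,\theta')$ has underlying map $Q\theta$, and all its components are $Q_{n-1}\theta'$. Thus $Q_1=Q$ and $Q_n[0]=G_n$. Since $Q$ takes top-preserving maps to active maps, so do $R_n$ and $Q_n$, by induction.

\begin{proposition}\label{prop.Qn}
The functor $Q_n\colon\Dr\to\Theta_n$ is aspherical. Hence, for every presheaf $X$ on $\Theta_n$,
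\[\tw X\simeq\tau(Q_n^*X)\qquad\text{and}\qquad Q_n^*\colon\Culf(X)\xrightarrow{\ \sim\ }\RFib(Q_n^*X).\]
\end{proposition}

\begin{proof}
We use induction on $n$; the case $n=0$ is in Lemma~\ref{lem.asph}. As the diagonal is aspherical, it suffices to prove that $R_n$ is. Fix $T=[m](T_1,\dots,T_m)$. We shall factor $R_n{\downarrow}T\to\In(T)$ into two fiberwise localizations. All categories in this factorization are ordinary categories.

Let $\I$ be the poset of intervals in $[m]$. For $I=[i,j]$, define a simplicial set and a poset by
\[K(I)=\prod_{i<p\leq j}Q_{n-1}^*T_p,\qquad P(I)=\prod_{i<p\leq j}\In(T_p).\]
Both are contravariant in $I$, by projection. By the description of inert maps, $\In(T)$ is the total category of $P$. Taking inert parts in each factor gives functors
\begin{equation}\label{eqn.KP}
\el K(I)\to P(I),
\end{equation}
natural in $I$. By induction $\tau(Q_{n-1}^*T_p)\simeq\In(T_p)$, and $\tau$ preserves finite products. So \eqref{eqn.KP} is $\lambda_{K(I)}$, a localization at the top-preserving maps.

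Let $\E$ be the category of elements of the presheaf $(I,[l])\mapsto K(I)_l$ on $\I\times\Delta$. It is fibered over $\I$, with fibers $\el K(I)$. It is also fibered over $\Delta$, and its fiber $\E_l$ over $[l]$ is the poset of elements of $I\mapsto K(I)_l$. A $k$-simplex of $N\E_l$ is a chain $I_0\subseteq\cdots\subseteq I_k$ together with an element of $K(I_k)_l$. This is exactly a map $R_n([k],[l])\to T$, and the identification is natural in $[k]$ and $[l]$. So $R_n{\downarrow}T$ is fibered over $\Delta$, in the variable $[l]$, with fibers $\el(N\E_l)$. Our functor now factors as
\[R_n{\downarrow}T\longrightarrow\E\longrightarrow\In(T).\]
The first functor is induced over $\Delta$ by the last-vertex functors $\el(N\E_l)\to\E_l$. The second is induced over $\I$ by \eqref{eqn.KP}.

By (L3), both are localizations. The first is a localization at the maps over $(\theta,\mathrm{id})$ with $\theta$ top-preserving. The second is a localization at the top-preserving maps in the categories $\el K(I)$, and each of these is the image of an active map of $R_n{\downarrow}T$ with $k=0$. So the composite is a localization at a class of active maps. It inverts every active map, so it is the localization at all of them.
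\end{proof}

\begin{corollary}\label{cor.Sigma}
The functor $\tw\colon\Psh(\Theta_n)\to\Cat$ preserves finite products. For $n\geq1$, the functor $\Sigma\colon\Theta_{n-1}\to\LL$ is aspherical. In particular $\tw(X|\LL)\simeq\tw(\Sigma^*X)$ for every $X\in\Psh(\Theta_n)$.
\end{corollary}

\begin{proof}
Both $Q_n^*$ and $\tau$ preserve finite products. For the second claim, let $T=[m](T_1,\dots,T_m)$. An $\LL$-map $\Sigma S\to T$ is a family of maps $S\to T_p$, so $\Sigma{\downarrow}T=\el(\prod_pT_p)$. The inert $\LL$-maps to $T$ form the poset $\prod_p\In(T_p)$. By the first claim for $n-1$, the functor $\el(\prod_pT_p)\to\prod_p\In(T_p)$ is a localization at the active maps. Apply Lemma~\ref{lem.asph}.
\end{proof}

\section{Proof of the main theorem}

Fix a shape $\A$ with a system of contexts $(\LL,\RR)$. For a presheaf $X$, let $j\colon\el(X|\LL)\to\el X$ be the inclusion. For $x\in\el X$, the category $x{\downarrow}j$ has all maps $x\to z$ as objects, and the $\LL$-maps under $x$ as arrows. Let $\Ctx(x)\subseteq x{\downarrow}j$ be the full subcategory of maps lying over contexts.

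\begin{lemma}\label{lem.corefl}
The inclusion $\Ctx(x)\subseteq x{\downarrow}j$ has a right adjoint. Hence the left Kan extension of a presheaf $F$ on $\el(X|\LL)$ is given by
\[(j_!F)(x)\simeq\colim_{z\in\Ctx(x)\op}F(z).\]
\end{lemma}

\begin{proof}
Suppose first that $X$ is terminal, so that $x$ is an object $b$ of $\A$. Factor a given map $b\to c'$ as an $\LL$-map $b\to b'$ followed by a context $b'\to c'$. By (C), this context is the pushout of a context $b\to c$. Let $b\to d$ be any context, with pushout $b'\to d'$. By the pushout property and cancellation, $\LL$-maps $d\to c'$ under $b$ correspond to $\LL$-maps $d'\to c'$ under $b'$. By (C), these correspond to arrows $d\to c$ in $\Ctx(b)$. So $c\to c'$ is a coreflection.

In general, if $x$ lies over $b$, then $x{\downarrow}j\to b{\downarrow}j$ is a right fibration, and $\Ctx(x)$ is the preimage of $\Ctx(b)$. Cartesian lifts of coreflections are coreflections. Finally, $(j_!F)(x)$ is the colimit of $F$ over $(x{\downarrow}j)\op$, and the opposite of a left adjoint is cofinal.
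\end{proof}

\begin{lemma}\label{lem.push}
Let $D$ be a decomposition space, and let $x\act x'$ be active in $\el D$. Every object $x\to z$ of $\Ctx(x)$ has a pushout $x'\to z'$ in $\el D$, lying over a substitution square. The functor $\Ctx(x)\to\Ctx(x')$, $z\mapsto z'$, is an equivalence.
\end{lemma}

\begin{proof}
In the notation of \eqref{eqn.subst}, the span $x'\leftarrow x\to z$ is a point of $D(b')\times_{D(b)}D(c)\simeq D(c')$. This lifts the square to $\el D$. For $w\in D(a)$, the functor $\Map_{\el D}(-,w)$ is a fiber of $\Map_\A(-,a)\to D$. Both of these presheaves take \eqref{eqn.subst} to a pullback, so the lifted square is a pushout.

The fiber of the right fibration $\Ctx(x)\to\Ctx(b)$ at $c$ is the fiber of $D(c)\to D(b)$ at $x$. The functor $z\mapsto z'$ lies over the equivalence $\Ctx(b)\to\Ctx(b')$, and the same pullback square shows that it is an equivalence on fibers.
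\end{proof}

The next result is a relative form of the calculus of fractions of Dwyer and Kan \cite{DwK}.

\begin{proposition}\label{prop.maps}
For a decomposition space $D$ and $x,y\in\el D$,
\[\Map_{\tw D}(x,y)\simeq\colim_{z\in\Ctx(x)\op}\Map_{\tw(D|\LL)}(z,y).\]
\end{proposition}

\begin{proof}
Let $F$ be a presheaf on $\el(D|\LL)$ that inverts active maps. We claim that $j_!F$ does too. For $x\act x'$, Lemmas~\ref{lem.corefl} and~\ref{lem.push} give
\[(j_!F)(x')\simeq\colim_{z\in\Ctx(x)\op}F(z').\]
The active maps $z\act z'$ form a natural transformation of functors $\Ctx(x)\to x{\downarrow}j$, from the inclusion to $z\mapsto(x\to x'\to z')$. Therefore $(j_!F)(x')\to(j_!F)(x)$ is the colimit of the equivalences $F(z')\to F(z)$. This proves the claim.

By Proposition~\ref{prop.lambda}, the adjunction $j_!\dashv j^*$ thus restricts to an adjunction between $\Psh(\tw(D|\LL))$ and $\Psh(\tw D)$. Its right adjoint is restriction along $\tw(D|\LL)\to\tw D$. So its left adjoint takes $\Map_{\tw(D|\LL)}(-,y)$ to $\Map_{\tw D}(-,y)$. Evaluate at $x$ using Lemma~\ref{lem.corefl}.
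\end{proof}

\begin{proposition}\label{prop.Segal}
If every inert map is a context and $D$ is a decomposition space, then $\sd D$ is a Segal space.
\end{proposition}

\begin{proof}
Here $\LL$ is the class of active maps. The fiber of the source functor $\Ch_1(D)\to\Ch_0(D)$ at $x$ is $\Ctx(x)$. By cancellation, the pushouts of Lemma~\ref{lem.push} are cocartesian lifts for this functor. So it is a cocartesian fibration whose transition functors are equivalences. Its classifying functor therefore factors through $S=|\Ch_0(D)|$, and $\Ch_1(D)\simeq\Ch_0(D)\times_S\mathcal F$ for some category $\mathcal F$ over $S$. It follows that
\[\Ch_{k+1}(D)\simeq\Ch_k(D)\times_{\Ch_0(D)}\Ch_1(D)\simeq\Ch_k(D)\times_S\mathcal F.\]
By (L4) we get first $|\mathcal F|\simeq(\sd D)_1$, and then $(\sd D)_{k+1}\simeq(\sd D)_k\times_{(\sd D)_0}(\sd D)_1$.
\end{proof}

We turn to the converse for trees. Call a chain $S_0\ine\cdots\ine S_k$ in $\Omega$ \emph{reduced} if $S_0$ and all pieces of all its maps are corollas. The reduced chains span a full subcategory $\Red_k\subseteq\Ch_k(1)$. It is a groupoid, because active maps between corollas are invertible.

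\begin{lemma}\label{lem.reduced}
For $X\in\Psh(\Omega)$ we have $(\sd X)_k\simeq\colim_{S_\bullet\in\Red_k\op}X(S_k)$. In particular, the fiber of $(\sd X)_k\to(\sd1)_k\simeq\Red_k$ at $S_\bullet$ is $X(S_k)$.
\end{lemma}

\begin{proof}
An active map from a corolla to a tree is the same as a bijection between their leaves. An arrow of $\Ch_k(1)$ consists of an active map between the initial trees and, layer by layer, of active maps between corresponding pieces. So replacing $S_0$ and each piece by the corolla with the same leaves defines a right adjoint to $\Red_k\subseteq\Ch_k(1)$, which we call \emph{reduction}. Now apply \eqref{eqn.sd}.
\end{proof}

Thus the vertices of $\sd X$ are the operations of $X$. An edge from $x$ to $y$ is a tree in $X$ with composite $y$, consisting of a vertex labeled $x$ and one further vertex on each edge of that vertex.

\begin{proposition}\label{prop.converse}
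If $X\in\Psh(\Omega)$ and $\sd X$ is a Segal space, then $X$ is a decomposition space.
\end{proposition}

\begin{proof}
Call a span $S'\twoheadleftarrow S\ine T$ \emph{good} if $X$ takes its pushout square to a pullback. Pushouts are functorial, so a span which is a retract of a good span, as a diagram in $\Omega$, is good.

\emph{Step 1.} Let $S_0\ine\cdots\ine S_k$ and $C=T_0\ine\cdots\ine T_l$ be reduced chains, and let $C\act S_k$ be active. Pushing out $T_\bullet$ along this map extends $S_\bullet$ to a reduced chain of length $k+l$. The reduction of its final part $S_k\ine\cdots\ine S_{k+l}$ is $T_\bullet$. Both $\sd X$ and $\sd1$ are Segal, the latter by Proposition~\ref{prop.Segal}. Compare their Segal squares for $[k+l]=[k]\vee[l]$, and take fibers over the extended chain. By Lemma~\ref{lem.reduced} the result is the pullback
\[X(S_{k+l})\simeq X(S_k)\times_{X(C)}X(T_l),\]
whose maps are induced by the inclusions and the counits of reduction. So $S_k\twoheadleftarrow C\ine T_l$ is good.

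\emph{Step 2.} Consider $S'\twoheadleftarrow C\ine T$, with $C$ a corolla and $S'\neq\eta$. Choose a vertex $v$ of $S'$, and $k$ such that all vertices are within distance $k$ of $v$. Prolong the root and each leaf of $S'$ by unary vertices, until each is attached to a vertex at distance exactly $k$ from $v$. The resulting tree $S_k$ ends a reduced chain, in which $S_i$ consists of the vertices within distance $i$ of $v$. Collapsing the new vertices gives a map $S_k\to S'$ with an active section. So $C\act S'$ is a retract, under $C$, of an active map $C\act S_k$.

Prolong $T$ in the same way around the vertex of $C$, obtaining $T_l$. The inclusion $T\ine T_l$ has a retraction collapsing the new vertices. Our span is thus a retract of one from Step 1, and is good.

\emph{Step 3.} Given any $S'\twoheadleftarrow S\ine T$, choose an active map $C\act S$ from a corolla. By (C), the map $S\ine T$ is the pushout of some $C\ine U$. If $S\twoheadleftarrow C\ine U$ and $S'\twoheadleftarrow C\ine U$ are good, then so is the given span, by the pasting law for pullbacks. By Step 2, this applies whenever $S,S'\neq\eta$.

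\emph{Step 4.} Consider $\eta\twoheadleftarrow C\ine T$, where $C$ consists of a unary vertex $v$. Insert a unary vertex $w$ directly above $v$ in both trees, giving $C^+\ine T^+$. Let $C^+\act C'$ collapse $v$. The span $C'\twoheadleftarrow C^+\ine T^+$ is good by Step 3. Collapsing $w$ maps it to the given span. This map of spans has a section, which sends the input edge of $v$ to the edge between $v$ and $w$, and sends $\eta$ to the root of $C'$. So the given span is good.

Now every span with a corolla in the middle is good, so by Step 3 all spans are good.
\end{proof}

\begin{theorem}[Main theorem]\label{thm.main}
Let $\A$ be a shape.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $X\in\Psh(\A)$, the functors $\lambda_X^*$ and $\sd$ are natural equivalences
\[\Psh(\tw X)\simeq\Culf(X)\simeq\RFib(\sd X).\]
\item If $D$ is a decomposition space for a system of contexts $(\LL,\RR)$, then
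\[\Decomp_{/D}\simeq\Psh(\tw D),\qquad
\Map_{\tw D}(x,y)\simeq\colim_{z\in\Ctx(x)\op}\Map_{\tw(D|\LL)}(z,y).\]
If every inert map is a context, then $\sd D$ is a Segal space.
\item A presheaf $X$ on $\Omega$ is a decomposition space if and only if $\sd X$ is a Segal space.
\item For every $X\in\Psh(\Theta_n)$, the functor $Q_n^*\colon\Culf(X)\to\RFib(Q_n^*X)$ is an equivalence. If $D$ is an $n$-dimensional decomposition space, $n\geq1$, then every object of $\tw D$ is equivalent to an $n$-cell, and
\[\Map_{\tw D}(\alpha,\beta)\simeq\colim_{z\in\Ctx(\alpha)\op}\Map_{\tw(\Sigma^*D)}(z,\beta),\]
where $z\in D(T\vee G_n\vee U)$ stands for its composite $n$-cell.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition~\ref{prop.general}; naturality comes from that of $\lambda$ and of the unit $\sd X\to N\tw X$. Part (b) combines (a) and \eqref{eqn.slice} with Propositions~\ref{prop.maps} and~\ref{prop.Segal}. Part (c) is Propositions~\ref{prop.Segal} and~\ref{prop.converse}.

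The first claim of (d) is Proposition~\ref{prop.Qn}. An element of $D(T)$ becomes equivalent, already in $\tw(D|\LL)$, to its composite, that is, to its restriction along $G_n\act T$. The formula follows from (b) and Corollary~\ref{cor.Sigma}.
\end{proof}

Since $\Sigma^*D$ is an $(n-1)$-dimensional decomposition space, the formula in (d) can be iterated. The recursion ends at $\Theta_0$, where $\tw$ of a space is that space.

\begin{corollary}\label{cor.ncat}
For an $(\infty,n)$-category $\CC$, the $n$-dimensional decomposition spaces CULF over $\CC$ form the $\infty$-topos $\Psh(\tw\CC)$. The mapping spaces of $\tw\CC$ are given by \eqref{eqn.ncat}.
\end{corollary}

\begin{proof}
Only the formula remains to be proved. Taking endpoints maps $\CC|\LL$ to the constant presheaf on the space $S=\CC([0])^2$. Let $H(u,v)\in\Psh(\LL)$ denote the fibers. Then $\Sigma^*H(u,v)=\CC(u,v)$, so $\tw H(u,v)\simeq\tw\CC(u,v)$ by Corollary~\ref{cor.Sigma}. As $\tw$ preserves colimits, these categories are the fibers of $\tw(\CC|\LL)\to S$.

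The colimit in (b) is the classifying space of the pullback of $\tw(\CC|\LL)_{/\beta}$ to $\Ctx(\alpha)$. Since $S$ is a space, this slice agrees with the slice taken in the fiber over $(u',v')$. We may therefore compute the colimit in that fiber. By the Segal condition, the corresponding fiber of $\Ctx(\alpha)$ is $\el H(u',u)\times\el H(v,v')$, and it maps to $\el H(u',v')$ by concatenation with $\alpha$.

Concatenation preserves active maps, so it descends to twisted arrow categories. There it agrees with the functor induced by composition in $\CC$: composition is concatenation followed by restriction along the natural active maps $\Sigma T\to\Sigma T\vee\Sigma T\vee\Sigma T$, and $\tw$ preserves finite products. By (L1) we may now replace the indexing category by its localization $\tw\CC(u',u)\times\tw\CC(v,v')$.
\end{proof}

\begin{corollary}
Let $\A$ be an ordinary category and $D$ a set-valued decomposition space. The set-valued decomposition spaces CULF over $D$ form the ordinary topos of presheaves of sets on the homotopy category of $\tw D$.
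\end{corollary}

\begin{proof}
A presheaf $E$ over $D$ is set-valued exactly when the fibers of $E\to D$ are sets. These fibers are the values of the corresponding presheaf on $\tw D$.
\end{proof}

For $\A=\Delta$, this corollary is the main theorem of \cite{KS}. We end with two limits on how far the Segal statements can be extended.

\begin{remark}\label{rem.notSegal}
The last sentence of (b) needs its hypothesis. Let $\CC$ be the strict $2$-category freely generated by arrows $f,f'\colon u\to v$, $g\colon v\to w$ and $h\colon u\to w$, and by $2$-cells $\alpha\colon f\Rightarrow f'$ and $\gamma\colon gf'\Rightarrow h$. Then $\sd\CC$ has edges $\alpha\to g\alpha\to\gamma\circ g\alpha$. A composite edge would be represented by $S\ine T\to\CC$, where $S$ has composite $\alpha$ and $T$ has composite $\gamma\circ g\alpha$. The first condition forces some object of $T$ to map to $v$. The second forbids this, since $h$ does not factor through $v$. So $\sd\CC$ is not Segal.
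\end{remark}

\begin{remark}
Part (c) does not hold for all shapes whose inert maps form a system of contexts. Take $\A=\Delta\times[1]$, with the arrow of $[1]$ active. A presheaf is a map $X^1\to X^0$ of simplicial spaces, and \eqref{eqn.sd} gives $\sd X\simeq\sd X^0$. If $X^0$ is terminal and $X^1$ is not a decomposition space, then $\sd X$ is Segal although $X$ is not a decomposition space.
\end{remark}

\end{document}
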